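\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{The exact spatial mixing threshold\\for graphs with a given connective constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard core model with activity $\lambda$ is known to exhibit strong spatial mixing on all graphs of connective constant $\Delta$ when $\lambda<\lambda_c(\Delta)=\Delta^\Delta/(\Delta-1)^{\Delta+1}$. We show that this bound is tight only when $\Delta$ is an integer, and we determine the true threshold $\lambda_*(\Delta)$ for every real $\Delta>1$. It is given by an explicit interpolation between the regular trees of arities $\lfloor\Delta\rfloor$ and $\lfloor\Delta\rfloor+1$. Below $\lambda_*(\Delta)$ we prove strong spatial mixing, with the exact worst case rate of decay, and obtain an FPTAS for the partition function. No bound on the maximum degree is needed. At and above $\lambda_*(\Delta)$ we construct a tree of connective constant at most $\Delta$ with more than one Gibbs measure.

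As applications, we raise the lower bound on the uniqueness threshold of $\Z^2$ from $2.538$ to $2.566$, and show that strong spatial mixing on $\G(n,\Delta/n)$ persists beyond $\lambda_c(\Delta)$ for every $\Delta>1$. We also obtain the exact uniqueness threshold for trees of a given branching factor.
\end{abstract}

\section{Introduction}

\subsection{Background}

The \emph{hard core model} on a finite graph $G$ gives each independent set $I$ the probability $\lambda^{|I|}/Z$, where $\lambda>0$ is the \emph{activity} and $Z$ is the \emph{partition function}. The model has \emph{strong spatial mixing} if the effect of distant spins on a vertex decays exponentially with their distance, however the nearby spins are fixed. This property rules out phase coexistence and leads to deterministic approximation algorithms for $Z$. Weitz~\cite{Weitz} established it on graphs of maximum degree $d+1$ for all $\lambda$ below $\lambda_c(d)=d^d/(d-1)^{d+1}$, the critical activity of the $d$-ary tree.

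Sinclair, Srivastava and Yin~\cite{SSY} showed that the degree can be replaced by the \emph{connective constant} $\Delta$, the exponential growth rate of the number of self-avoiding walks. Their main theorem gives strong spatial mixing and an FPTAS for $\lambda<\lambda_c(\Delta+1)$. Together with \v{S}tefankovi\v{c}~\cite{SSSY}, they later extended the range to $\lambda<\lambda_c(\Delta)$. This bound is usually described as optimal, and it is also the threshold in later results on Markov chains and complex zeros in terms of the connective constant~\cite{Eft,CSS}.

The examples behind the optimality claim, however, are regular graphs and trees, and they apply only when $\Delta$ is an integer. The values of $\Delta$ used for lattices are not integers. It is therefore natural to ask how much a bound on the connective constant really implies about spatial mixing.

\subsection{Contributions}

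We answer this question for every real $\Delta>1$. For real $k>0$, let $p_k=p_k(\lambda)$ be the unique solution in $(0,1)$ of
\[
p=\lambda(1-p)^{k+1}.
\]
For integer $k$, this is the fixed point of the recurrence on the $k$-ary tree, and $kp_k$ is the factor by which one level of that tree scales a small perturbation of the fixed point. Write
\[
d=\lfloor\Delta\rfloor,\qquad \Delta=d^{1-\theta}(d+1)^{\theta}\quad\text{with }0\le\theta<1,
\]
and define
\begin{equation}\label{eq:gamma}
\gamma=\gamma(\lambda,\Delta):=\bigl(dp_d\bigr)^{1-\theta}\bigl((d+1)p_{d+1}\bigr)^{\theta}
=\Delta\,p_d^{1-\theta}p_{d+1}^{\theta}.
\end{equation}
As a function of $\lambda$, this quantity increases strictly and continuously from $0$ to $\Delta$. Let $\lambda_*(\Delta)$ be the activity at which $\gamma=1$. We write $N(v,\ell)$ for the number of self-avoiding walks of length $\ell$ from $v$.

\begin{theorem}\label{thm:main}
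Let $\Delta>1$ be real. Then $\lambda_*(\Delta)\ge\lambda_c(\Delta)$, with equality exactly when $\Delta$ is an integer. Moreover:
\begin{enumerate}
\item If $\lambda<\lambda_*(\Delta)$, strong spatial mixing holds on every family of finite or infinite graphs of connective constant at most $\Delta$.
\item If $\lambda<\lambda_*(\Delta)$, the partition function has an FPTAS on every family of finite graphs of connective constant at most $\Delta$.
\item If $\lambda\ge\lambda_*(\Delta)$, some locally finite tree of connective constant at most $\Delta$ has more than one Gibbs measure. If $\lambda>\lambda_*(\Delta)$, the tree can be chosen to have bounded degree and to satisfy $N(v,\ell)\le c\Delta^\ell$ for a constant $c$ and all $v,\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}
Item 3 shows that item 1 cannot be improved for any $\Delta$. For integer $\Delta$, item 2 cannot be extended to any $\lambda>\lambda_*(\Delta)$ unless $\mathrm{NP}=\mathrm{RP}$~\cite{Sly,SlySun}. We do not prove a matching hardness result for other $\Delta$. There, algorithms that do not rely on spatial mixing may be able to go further.
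\end{remark}

Our second theorem identifies $\gamma$ as the worst case rate of decay throughout the subcritical range. Here $\delta_G(v,\ell)$ is the largest effect that spins at distance more than $\ell$ can have on $v$ (Definition~\ref{def:delta}).

\begin{theorem}\label{thm:rate}
For every $\lambda>0$ and $\Delta>1$ there are constants $c_0>0$ and $q>1$ such that, for every locally finite graph $G$, every vertex $v$ and every $\ell\ge1$,
\begin{equation}\label{eq:rate}
\delta_G(v,\ell)\le c_0\,\gamma^\ell\left(\frac{N(v,\ell)}{\Delta^\ell}\right)^{1/q}.
\end{equation}
The supremum of $\limsup_{\ell\to\infty}\delta_G(v,\ell)^{1/\ell}$ over all infinite graphs $G$ of connective constant at most $\Delta$, and all their vertices $v$, equals $\min(\gamma,1)$.
\end{theorem}

Table~\ref{tab:lattices} applies these results to lattices, using no estimates of connective constants beyond those already used in~\cite{SSSY}. For $\Z^2$, the value $2.538$ is the best previous lower bound on the uniqueness threshold that we know of (see also~\cite{CSS}); the conjectured threshold is about $3.796$.

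\begin{table}[h]
\centering
\begin{tabular}{llcc}
\toprule
Lattice & Bound on $\Delta$ & Bound on $\lambda$ in \cite{SSSY} & Our bound on $\lambda$\\
\midrule
Honeycomb & $1.847760$ \cite{DCS} & $4.976$ & $5.070$\\
$\Z^2$ & $2.43$ \cite{SSSY} & $2.538$ & $2.566$\\
Triangular & $4.251419$ \cite{Alm} & $0.961$ & $0.963$\\
$\Z^3$ & $4.7387$ \cite{PT} & $0.822$ & $0.823$\\
\bottomrule
\end{tabular}
\caption{Activities up to which strong spatial mixing holds. For $\Z^2$, the bound on $\Delta$ refers to the pruned tree of self-avoiding walks; see Appendix~\ref{app:num}.}
\label{tab:lattices}
\end{table}

On sparse random graphs we pass the bound $\lambda_c(\Delta)$ of~\cite{SSSY} even when the average degree $\Delta$ is an integer.

\begin{corollary}\label{cor:random}
For each $\Delta>1$ there is $\epsilon\ge0$, with $\epsilon>0$ if $\Delta\ge2$, such that the following holds for each fixed $\lambda<\lambda_*(\Delta)+\epsilon$. With high probability, the model on $\G(n,\Delta/n)$ has strong spatial mixing, and a deterministic algorithm approximates its partition function within a factor $1\pm\mu$ in time polynomial in $n$ and $1/\mu$.
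\end{corollary}

We also extend Efthymiou's theorem on Glauber dynamics~\cite[Theorem 1.1]{Eft} from $\lambda_c(\Delta)$ to $\lambda_*(\Delta)$. He assumes bounded degree and $\max_vN(v,k)\le\Delta^k$ for a fixed $k$. This implies the hypothesis below, because $\max_vN(v,\ell)$ is submultiplicative in $\ell$.

\begin{corollary}\label{cor:glauber}
Fix $c>0$, $\Delta>1$ and $\lambda<\lambda_*(\Delta)$. On $n$-vertex graphs with $N(v,\ell)\le c\Delta^\ell$ for all $v$ and $\ell$, the Glauber dynamics mixes in $O(n\log n)$ steps.
\end{corollary}

Finally, Section~\ref{sec:branching} shows that $\lambda_*(\Delta)$ is also the exact uniqueness threshold for the class of trees of branching factor at most $\Delta$.

We end with an outline of the proof. From~\cite{SSY} we take the idea of measuring errors in an $\ell_q$ norm. From~\cite{SSSY} we take the ideas of adapting $q$ to the parameters and of reducing to the case in which all non-zero inputs are equal. Both papers bound one step of the tree recurrence using the message $\sinh^{-1}\sqrt{x}$. We instead treat a whole path at once. A rearrangement inequality bounds the influence along the path by a product of \emph{fixed point} values $p_{1/t}$, one per step, where $t$ is the child's share of the total effect on its parent. The shares at a vertex sum to at most $1$, and our main technical lemma says that
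\[
\sum_i t_i\le1\quad\Longrightarrow\quad\sum_i p_{1/t_i}^{\,s}\le\max_{k\in\{1,2,\dots\}}kp_k^s\qquad(s>1).
\]
Both steps are tight on regular trees, and the maximum is over integers only. We then choose $s$ so that $k=d$ and $k=d+1$ tie. Correspondingly, the extremal trees alternate long stretches of these two arities.

\subsection{Related work}

Restrepo \emph{et al.}~\cite{RSTVY} and Vera \emph{et al.}~\cite{VVY} improved Weitz's bound for $\Z^2$ by computer-assisted analyses of its tree of self-avoiding walks. Chen, Shao and Shi~\cite{CSS} proved that the partition function has no zeros near $[0,\lambda_c(\Delta))$, under a finite-depth version of the connective constant. Fast samplers for $\G(n,\Delta/n)$ with $\lambda<\lambda_c(\Delta)$ were given in~\cite{BGGS,EF}, and Schiller~\cite{Schiller} has recently obtained rapid mixing on these graphs beyond uniqueness. Corollary~\ref{cor:random} concerns different properties, namely spatial mixing and deterministic counting.

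For the zero field ferromagnetic Ising model, Lyons~\cite{Lyons} proved that the formula for the critical point of a regular tree remains exact when the arity is replaced by any real branching factor. The analogous bound $\lambda_c(\Delta)$ for the hard core model was proved for spherically symmetric trees in~\cite{SSY}, where it was conjectured for all trees; see also~\cite{SSSY}. Our results show that it is exact only at integers.

The rearrangement inequality we use is classical~\cite{Lorentz}. Changing the effective activity of a vertex by attaching finite trees to it is also a standard device; see, for example,~\cite{BHW}.

\section{Preliminaries}

\subsection{The hard core model on trees and graphs}

All graphs are locally finite. A \emph{boundary condition} $\sigma$ fixes some vertices to be occupied or unoccupied, with no two occupied vertices adjacent. On an infinite graph we require that it leave only finitely many vertices free. The \emph{occupation ratio} $R_v(\sigma)$ is the conditional probability that $v$ is occupied, divided by the conditional probability that it is not. If $v$ is free, then $R_v(\sigma)\in[0,\lambda]$.

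\begin{definition}\label{def:delta}
The \emph{discrepancy} $\delta_G(v,\ell)$ is the supremum of $|R_v(\sigma)-R_v(\tau)|$ over boundary conditions $\sigma,\tau$ that leave $v$ free and coincide within distance $\ell$ of $v$.
\end{definition}

We use strong spatial mixing in the form in which it is proved in~\cite{SSY}. For an infinite graph, it means that $\sup_v\limsup_\ell\delta_G(v,\ell)^{1/\ell}<1$. For a family of finite graphs, it means that there are constants $a$, $c$ and $\alpha<1$ such that $\delta_G(v,\ell)\le c\alpha^\ell$ for every $n$-vertex member $G$, every $v$ and every $\ell\ge a\log n$.

In a tree with root $o$, we write $|v|$ for the depth of $v$, and $o=v_0,v_1,\dots,v_{|v|}=v$ for the path to $v$. Let $R_u$ be the occupation ratio of $u$ in the subtree formed by $u$ and its descendants. For free $u$ we have the standard recurrence
\begin{equation}\label{eq:rec}
R_u=\lambda\prod_{w\text{ child of }u}\frac1{1+R_w}.
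\end{equation}
A fixed vertex has ratio $0$ if it is unoccupied and $\infty$ if it is occupied.

\subsection{Self-avoiding walks and the connective constant}\label{sec:saw}

\begin{definition}[\cite{SSY}]
An infinite graph has \emph{connective constant} $\sup_v\limsup_\ell N(v,\ell)^{1/\ell}$. A family of finite graphs has connective constant at most $\Delta$ if, for some constants $a$ and $c$, each $n$-vertex member satisfies $\sum_{i=1}^\ell N(v,i)\le c\Delta^\ell$ for all $v$ and all $\ell\ge a\log n$.
\end{definition}

The self-avoiding walks from $v$ form a rooted tree. Weitz's theorem~\cite{Weitz} says that one can add leaves with fixed states to this tree, independently of $\sigma$, so that the ratio at the root equals $R_v(\sigma)$ for every boundary condition $\sigma$. Here a walk that ends at a vertex fixed by $\sigma$ inherits the state of that vertex.

Fixed vertices can be removed by \emph{pruning}. We delete each unoccupied vertex and each parent of an occupied vertex, together with their descendants. By~\eqref{eq:rec}, the remaining ratios do not change. If the root is deleted, its ratio is $0$.

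Suppose that $\sigma$ and $\tau$ leave $v$ free and coincide within distance $\ell\ge1$ of $v$. Prune at the fixed vertices of depth at most $\ell$, and cut the tree off at depth $\ell$. This gives the same finite tree for $\sigma$ and $\tau$, which we call the \emph{truncated SAW tree}. It has at most $N(v,\ell)$ vertices at depth $\ell$. Unless both are zero, $R_v(\sigma)$ and $R_v(\tau)$ are obtained by running~\eqref{eq:rec} on this tree from two assignments of values in $[0,\lambda]$ to those vertices.

\section{Influences on a tree}\label{sec:tree}

Fix $\lambda>0$ and put $P(t):=p_{1/t}$ for $t>0$. This function is smooth, and extends continuously by $P(0)=0$ and $P(\infty)=\lambda/(1+\lambda)$.

\begin{lemma}\label{lem:concave}
As a function of $\log t$, $\log P(t)$ is strictly concave with slope in $(0,1)$. Equivalently, $\log p_k$ is strictly concave in $\log k$ with slope in $(-1,0)$. For each $s>1$, the quantity $K_s:=\sup_{t>0}P(t)^s/t$ is finite.
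\end{lemma}

\begin{proof}
Write $p=P(t)$, $x=-\log(1-p)$ and $D=t\,\frac{\mathrm d}{\mathrm dt}$. The equation defining $p$ reads
\begin{equation}\label{eq:fixed}
\log(e^x-1)+x/t=\log\lambda.
\end{equation}
Applying $D$ gives $(1/p+1/t)Dx=x/t$. Hence
\begin{equation}\label{eq:kappa}
Dx=bx,\qquad \kappa:=D\log p=Ab,\qquad\text{where}\quad b:=\frac p{p+t},\quad A:=\frac x{e^x-1}.
\end{equation}
Both $A$ and $b$ lie in $(0,1)$, so $\kappa$ does too. As $t$ grows, $x$ increases, so $A$ decreases strictly. Since $\kappa<1$, the ratio $p/t$ decreases, and so does $b$. Thus $\kappa$ is strictly decreasing.

For the last claim, let $R=e^x-1\in(0,\lambda)$. Since $p\le x\le R$, equation~\eqref{eq:fixed} gives $p^s/t=(p^s/x)\log(\lambda/R)\le R^{s-1}\log(\lambda/R)$, which is bounded.
\end{proof}

To a ratio $R_u\in(0,\lambda]$ we associate the three quantities
\[
\pi_u=\frac{R_u}{1+R_u},\qquad x_u=\log(1+R_u),\qquad B_u=\log\frac\lambda{R_u}.
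\]
The recurrence~\eqref{eq:rec} says that $B_u=\sum_wx_w$, summed over the children of $u$. We call $t_w:=x_w/B_u$ the \emph{share} of the child $w$, so the shares of the children sum to $1$. Differentiating the recurrence gives $\partial x_u/\partial x_w=-\pi_u$. Influences along a path are therefore products of the numbers $\pi_u$, and the next lemma bounds such products in terms of shares.

\begin{lemma}\label{lem:path}
Let $\ell\ge0$, let $R_0,\dots,R_{\ell-1}\in(0,\lambda)$, and let $R_\ell\in(0,\lambda]$. Then
\[
\prod_{i=0}^\ell\pi_i\le P\!\left(\frac{x_0}{B_\ell}\right)\prod_{i=1}^\ell P\!\left(\frac{x_i}{B_{i-1}}\right).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $R_\ell<\lambda$. Equation~\eqref{eq:fixed} holds with $x=x_i$ and $t=x_i/B_i$, so $\pi_i=P(x_i/B_i)$. Put $\psi(z)=\log P(e^z)$, $\alpha_i=\log x_i$ and $\beta_i=-\log B_i$. Then $\log\pi_i=\psi(\alpha_i+\beta_i)$.

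Both $\alpha_i$ and $\beta_i$ are increasing functions of $R_i$, so the two sequences are ordered in the same way. Since $\psi$ is concave,
\[
\psi(\alpha+\beta)+\psi(\alpha'+\beta')\le\psi(\alpha+\beta')+\psi(\alpha'+\beta)
\qquad\text{if }\alpha\le\alpha'\text{ and }\beta\le\beta'.
\]
Undoing inversions one at a time therefore shows that $\sum_i\psi(\alpha_i+\beta_i)\le\sum_i\psi(\alpha_i+\beta_{j(i)})$ for every permutation $j$. Take $j(i)=i-1$ modulo $\ell+1$.
\end{proof}

We next sum over the children of a vertex. For $s>1$ and an integer $m\ge1$, define
\[
\rho_s(m):=\max_{k\in\{1,\dots,m\}}kp_k^s.
\]

\begin{lemma}\label{lem:shares}
Let $s>1$. If $t_1,\dots,t_m\ge0$ and $\sum_it_i\le1$, then $\sum_iP(t_i)^s\le\rho_s(m)$.
\end{lemma}

In words, the sum is largest when some number of children have equal shares and the rest have none. The function $P^s$ is not concave, so this does not follow from Jensen's inequality. The proof is in Appendix~\ref{app:shares}.

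The two lemmas combine into a bound on the propagation of errors.

\begin{lemma}\label{lem:tree}
Let $s,q>1$ satisfy $1/s+1/q=1$. Let $T$ be a finite tree with root $o$, in which each vertex $u$ has $m_u$ children. Let $C$ be a set of leaves with $o\notin C$, and let $C_\ell$ be the set of its vertices at depth $\ell$. For $y\in[0,\lambda]^C$, define $R_o(y)$ by setting $R_v=y_v$ on $C$ and using~\eqref{eq:rec} elsewhere. Then for all $y,y'\in[0,\lambda]^C$,
\[
|R_o(y)-R_o(y')|\le c_1\sum_{\ell\ge1}\Biggl(\sum_{v\in C_\ell}\ \prod_{i=0}^{\ell-2}\rho_s(m_{v_i})^{q-1}\Biggr)^{1/q},
\]
where $c_1$ depends only on $\lambda$ and $s$.
\end{lemma}

\begin{proof}
By continuity we may assume that all inputs are positive. All ratios then lie in $(0,\lambda]$, and those of vertices with a child lie in $(0,\lambda)$. Let $X=\log(1+\lambda)$, and use the coordinates $z_v=x_v^{1/q}\in(0,X^{1/q}]$ for the inputs. For $v\in C_\ell$, the chain rule gives
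\[
g_v:=\left|\frac{\partial x_o}{\partial z_v}\right|=q\,x_v^{1/s}\prod_{i=0}^{\ell-1}\pi_{v_i}.
\]
Apply Lemma~\ref{lem:path} to the path $v_0,\dots,v_{\ell-1}$. By Lemma~\ref{lem:concave}, $P(x_o/B_{v_{\ell-1}})^s\le K_sX/B_{v_{\ell-1}}$. Since $x_v/B_{v_{\ell-1}}=t_v$, we get
\[
g_v^s\le q^sK_sX\cdot t_v\prod_{i=1}^{\ell-1}P(t_{v_i})^s.
\]
Put $Q_v=\prod_{i=0}^{\ell-2}\rho_s(m_{v_i})$. Then
\[
\sum_{v\in C_\ell}\frac{g_v^s}{Q_v}\le q^sK_sX\sum_{v\in C_\ell}t_v\prod_{i=1}^{\ell-1}\frac{P(t_{v_i})^s}{\rho_s(m_{v_{i-1}})}\le q^sK_sX.
\]
For the last step, sum one level at a time from the bottom. At depth $\ell$, the shares of siblings sum to at most $1$. At each higher level, Lemma~\ref{lem:shares} bounds the sum over siblings by $1$.

H\"older's inequality and $q/s=q-1$ now give
\[
\sum_{v\in C_\ell}g_v\le q(K_sX)^{1/s}\Bigl(\sum_{v\in C_\ell}Q_v^{q-1}\Bigr)^{1/q}.
\]
The right side does not depend on the inputs. Integrate along the segment that joins the two inputs in the $z$ coordinates. Each $z_v$ changes by at most $X^{1/q}$, and $\mathrm dR_o/\mathrm dx_o\le1+\lambda$. The lemma follows with $c_1=(1+\lambda)qK_s^{1/s}X$.
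\end{proof}

\section{A special exponent}\label{sec:exponent}

Given $\lambda$ and $\Delta$, with $d=\lfloor\Delta\rfloor$, we choose
\[
s:=\frac{\log(1+1/d)}{\log(p_d/p_{d+1})},\qquad q:=\frac s{s-1},\qquad
\rho:=dp_d^s=(d+1)p_{d+1}^s.
\]
The bounds on the slope in Lemma~\ref{lem:concave} give $1<s<\infty$. By the same lemma, $\log(kp_k^s)$ is strictly concave in $\log k$. It takes the same value at $d$ and $d+1$, so it is strictly smaller at every other positive integer. Hence $\rho_s(m)\le\rho$ for all $m$.

Taking the geometric mean of the two expressions for $\rho$, with weights $1-\theta$ and $\theta$, gives $\rho=\Delta(p_d^{1-\theta}p_{d+1}^\theta)^s$. By~\eqref{eq:gamma},
\begin{equation}\label{eq:rho}
\rho^{1/s}\Delta^{1/q}=\gamma.
\end{equation}
With $c_0=c_1\rho^{-1/s}$, Lemma~\ref{lem:tree} therefore yields
\begin{equation}\label{eq:cut}
|R_o(y)-R_o(y')|\le c_0\sum_{\ell\ge1}\gamma^\ell\left(\frac{|C_\ell|}{\Delta^\ell}\right)^{1/q}.
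\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}, upper bound]
Apply~\eqref{eq:cut} to the truncated SAW tree, with $C$ its set of vertices at depth $\ell$. This gives~\eqref{eq:rate}. Together with the trivial bound $\delta_G\le\lambda$, it shows that the supremum in the theorem is at most $\min(\gamma,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except item 3]
By Lemma~\ref{lem:concave}, $\gamma\le\Delta p_\Delta$, with equality exactly when $\theta=0$. At $\lambda=\lambda_c(\Delta)$ we have $p_\Delta=1/\Delta$. As $\gamma$ increases with $\lambda$, this proves the comparison between $\lambda_*$ and $\lambda_c$.

Now let $\lambda<\lambda_*(\Delta)$, so that $\gamma<1$. Item 1 is immediate from~\eqref{eq:rate}.

For item 2 we use Weitz's algorithm. Number the vertices $1,\dots,n$, and let $R^{(i)}$ be the ratio of $i$ in the subgraph induced by $\{i,\dots,n\}$. Then $Z=\prod_i(1+R^{(i)})$. Estimate each $R^{(i)}$ by running~\eqref{eq:rec} on the truncated SAW tree of depth $\ell\ge a\log n$, with all inputs zero. By~\eqref{eq:cut}, the error is at most $c_0c^{1/q}\gamma^\ell$. Some $\ell=O(\log(n/\mu))$ makes this at most $\mu/(2n)$, which gives $Z$ within a factor $1\pm\mu$ for $\mu\in(0,1)$. Each tree has $O(\Delta^\ell)$ vertices, so the running time is polynomial in $n$ and $1/\mu$.
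\end{proof}

For random graphs we gain a little more, because Lemma~\ref{lem:tree} is stronger at vertices with a single child.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
For a self-avoiding walk $v_0,\dots,v_\ell$, let $m_i$ be the number of neighbors of $v_i$ outside $\{v_0,\dots,v_{i-1}\}$. Let $S(v,\ell)$ be the sum of $\prod_{i=0}^{\ell-2}\rho_s(m_i)^{q-1}$ over all such walks from $v$. Since $\rho_s$ is non-decreasing, Lemma~\ref{lem:tree} bounds the error on every truncated SAW tree of depth $\ell$ at $v$ by $c_1S(v,\ell)^{1/q}$.

Condition on a given sequence of distinct vertices being a walk in $\G(n,\Delta/n)$. The $m_i$ then depend on disjoint sets of potential edges, so they are independent. For $n\ge2\Delta$, each equals $1$ with probability at least $(1-\Delta/n)^n\ge e^{-2\Delta}$. Therefore
\[
\mathbb E\,S(v,\ell)\le\Delta\beta^{\ell-1},\qquad\text{where}\quad
\beta:=\Delta\Bigl(e^{-2\Delta}\rho_s(1)^{q-1}+(1-e^{-2\Delta})\rho^{q-1}\Bigr).
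\]
By~\eqref{eq:rho}, $\beta\le\Delta\rho^{q-1}=\gamma^q$. If $d\ge2$, the inequality is strict, since $\rho_s(1)<\rho$. Also $\beta$ is continuous in $\lambda$. So $\beta<1$ for all $\lambda<\lambda_*(\Delta)+\epsilon$, for some $\epsilon$ as in the statement.

We also have $\mathbb E\,N(v,\ell)\le\Delta^\ell$. By Markov's inequality and a union bound over $v$ and $\ell\le n$, with probability at least $1-2/n$,
\[
S(v,\ell)\le n^3\Delta\beta^{\ell-1}\quad\text{and}\quad N(v,\ell)\le n^3\Delta^\ell\qquad\text{for all }v\text{ and }\ell\ge1.
\]
For a suitable constant $a$, the first bound makes the error $O(\beta^{\ell/(2q)})$ for $\ell\ge a\log n$. The second makes the preceding algorithm run in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:glauber}]
Fix a boundary condition and a vertex $v$ that can take both states under it. The \emph{total influence} of $v$ is
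\[
\sum_{w\ne v}\bigl|\Pr[w\in I\mid v\in I]-\Pr[w\in I\mid v\notin I]\bigr|.
\]
We use two results of Chen, Liu and Vigoda. First, for fixed $\lambda$ and bounded degree, a constant bound on total influence over all $v$ and all boundary conditions implies mixing time $O(n\log n)$~\cite{CLV21}. Second, the total influence is at most $\sum_{u\ne o}\prod_{i=1}^{|u|}\pi_{u_i}$, summed over the fully pruned tree of self-avoiding walks from $v$~\cite{CLV20}.

Here all degrees are at most $c\Delta$, so $\pi_o$ is bounded away from $0$. By Lemma~\ref{lem:path}, the term of $u$ is at most $\pi_o^{-1}\prod_{i=1}^{|u|}P(t_{u_i})$. By Lemma~\ref{lem:shares} and H\"older's inequality, level $\ell$ contributes at most $\pi_o^{-1}\rho^{\ell/s}(c\Delta^\ell)^{1/q}=\pi_o^{-1}c^{1/q}\gamma^\ell$. The sum over $\ell$ is bounded because $\gamma<1$.
\end{proof}

\section{More results on trees}

\subsection{Extremal trees}

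We now prove the lower bounds. We would like to stack long stretches of arities $d$ and $d+1$, each at its own fixed point. The two fixed points differ, so the junctions between stretches need to be adjusted.

Let $r=p_d/(1-p_d)$ and $r'=p_{d+1}/(1-p_{d+1})$. Then $r'<r$ and $r(1+r)^d=r'(1+r')^{d+1}=\lambda$. Fix an even integer $L$ and an integer $m$ with $0\le m\le L-2$. For $0\le i\le L$, put
\[
d_i=\begin{cases}d+1&\text{if }1\le i\le m,\\ d&\text{otherwise,}\end{cases}
\qquad
y_i=\begin{cases}r'&\text{if }1\le i\le m+1,\\ r&\text{otherwise.}\end{cases}
\]
For $i<L$, let $\lambda_i=y_i(1+y_{i+1})^{d_i}$. Then $\lambda_i=\lambda$ except at the two junctions, where
\[
\lambda_0=r(1+r')^d<\lambda,\qquad\lambda_{m+1}=r'(1+r)^d<\lambda.
\]

Consider the tree of depth $L$ whose vertices at depth $i<L$ have $d_i$ children and activity $\lambda_i$. Call its vertices at depth $L$ \emph{ports}. If all ports have ratio $y\in[0,\infty]$, the root has ratio
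\[
F(y)=f_0\circ\dots\circ f_{L-1}(y),\qquad f_i(y)=\lambda_i(1+y)^{-d_i}.
\]
The map $F$ is increasing, since $L$ is even, and it fixes $r$. We have $|f_i'(y_{i+1})|=d_iy_i/(1+y_{i+1})$ and $y_0=y_L$. Hence the number $W$ of ports and the derivative $M=F'(r)$ are
\begin{equation}\label{eq:block}
W=\Delta^L\Bigl(1+\frac1d\Bigr)^{m-\theta L},\qquad
M=\prod_{i=0}^{L-1}\frac{d_iy_i}{1+y_i}=\frac{p_{d+1}}{p_d}\,\gamma^L\,\omega^{m-\theta L},
\end{equation}
where $\omega=(d+1)p_{d+1}/(dp_d)$. By Lemma~\ref{lem:concave}, $\omega>1$.

We next simulate the two smaller activities using only the activity $\lambda$. Join a vertex to the centers of $h$ new stars, each with $k$ leaves. By~\eqref{eq:rec}, the vertex then behaves as if its activity were
\[
\lambda\bigl(1+\lambda(1+\lambda)^{-k}\bigr)^{-h}.
\]
These values are dense in $(0,\lambda]$. Give all vertices the activity $\lambda$, and attach such stars at depths $0$ and $m+1$, in the same way throughout each of these levels. We call the resulting finite tree a \emph{block}; its ports are those of the original tree. The map $\tilde F$ of the block is increasing. By the choice of stars, we can make $\tilde F$ and $\tilde F'$ as close as we wish to $F$ and $F'$, uniformly on $[0,2r]$.

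We build infinite trees in layers, identifying each port of one layer with the root of a block of the next. All blocks in a layer are identical. If the ports of layer $n$ are all unoccupied or all occupied, the root ratio is the composition of the first $n$ maps, evaluated at $0$ or $\infty$ respectively. Suppose these two ratios stay a fixed distance apart along a sequence of layers. Subsequential limits of the two conditional distributions are then distinct Gibbs measures.

\begin{proof}[Proof of item 3 of Theorem~\ref{thm:main} and of the lower bound in Theorem~\ref{thm:rate}]
When $\gamma\ne1$, we take $L$ large, set $m=\lfloor\theta L\rfloor$, and use the same block in all layers. Then $W\le\Delta^L$, so the number of descendants $j$ levels below any vertex is at most $c'\Delta^j$ for a constant $c'$. A self-avoiding walk in a tree takes some number of steps up and then only steps down. Hence $N(v,\ell)\le c'\sum_{j\le\ell}\Delta^j=O(\Delta^\ell)$, uniformly in $v$. The tree has bounded degree.

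\medskip\noindent\emph{Case $\gamma>1$.}
By~\eqref{eq:block}, $M>1$ for large $L$. So for some $\epsilon\in(0,r)$ we have $F(r-\epsilon)<r-\epsilon$ and $F(r+\epsilon)>r+\epsilon$. Choose the block so that $\tilde F$ satisfies the same inequalities. By monotonicity, $\tilde F^n(0)\le r-\epsilon$ and $\tilde F^n(\infty)\ge r+\epsilon$ for all $n$. The Gibbs measure is not unique.

\medskip\noindent\emph{Case $\gamma<1$.}
Now $0<M<1$. Choose $\epsilon\in(0,r)$ such that $M/2<F'<1$ on $J=[r-\epsilon,r+\epsilon]$. Then $F$ maps $J$ into its interior. Choose the block so that $\tilde F(J)\subseteq J$ and $\tilde F'>M/2$ on $J$. The resulting tree $T$ satisfies
\[
\delta_T(o,nL-1)\ge\tilde F^n(\infty)-\tilde F^n(0)\ge\tilde F^n(r+\epsilon)-\tilde F^n(r-\epsilon)\ge2\epsilon(M/2)^n.
\]
Thus $\limsup_\ell\delta_T(o,\ell)^{1/\ell}\ge(M/2)^{1/L}$, and this tends to $\gamma$ as $L\to\infty$.

\medskip\noindent\emph{Case $\gamma=1$.}
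Here we use a sequence of blocks whose growth rates tend to $\Delta$ from above. Fix an integer $k_0$ with $\omega^{k_0}p_{d+1}/p_d>1$. Take even $L_j\to\infty$ and $m_j=\lceil\theta L_j\rceil+k_0\le L_j-2$. By~\eqref{eq:block}, the corresponding maps $F_j$ satisfy $F_j'(r)>1$, and $W_j^{1/L_j}\to\Delta$.

Choose $r>\epsilon_1>\epsilon_2>\dots>0$ such that $F_j'>1$ on $[r-\epsilon_j,r+\epsilon_j]$. Then choose the $j$th block so that
\[
\tilde F_j(y)<y\ \text{ on }[r-\epsilon_j,r-\epsilon_{j+1}],\qquad
\tilde F_j(y)>y\ \text{ on }[r+\epsilon_{j+1},r+\epsilon_j].
\]
The orbits of $r\pm\epsilon_{j+1}$ under $\tilde F_j$ are monotone and have no limit in these intervals. So for all sufficiently large $n_j$,
\[
\tilde F_j^{n_j}(r-\epsilon_{j+1})\le r-\epsilon_j,\qquad\tilde F_j^{n_j}(r+\epsilon_{j+1})\ge r+\epsilon_j.
\]
Fix such an $n_j$ that also exceeds the number of vertices in block $j+1$. Use block $1$ for the first $n_1$ layers, block $2$ for the next $n_2$ layers, and so on. For every $j$, the map $\tilde F_1^{n_1}\circ\dots\circ\tilde F_j^{n_j}$ sends $0$ to at most $r-\epsilon_1$ and $\infty$ to at least $r+\epsilon_1$. Again the Gibbs measure is not unique.

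It remains to bound the connective constant. Since $W_j^{1/L_j}\to\Delta$, a layer that begins at depth $\ell$ contains $\Delta^{\ell+o(\ell)}$ blocks. Beyond the first $n_1$ layers, each of these blocks has at most $\ell$ vertices, by the choice of the $n_j$. So at most $\Delta^{\ell+o(\ell)}$ vertices have depth at most $\ell$. In a tree, $N(v,\ell)$ is at most the number of vertices of depth at most $|v|+\ell$. The connective constant is therefore at most $\Delta$.

\medskip
In the first and third cases, $\delta_T(o,\ell)$ does not tend to zero, so the supremum in Theorem~\ref{thm:rate} is $1$.
\end{proof}

\subsection{Branching factor and uniqueness}\label{sec:branching}

A \emph{cutset} of an infinite rooted tree $T$ is a finite set $C$ of vertices, none an ancestor of another, that meets every infinite path from the root. The \emph{branching factor}~\cite{Lyons} is
\[
\mathrm{br}(T)=\inf\Bigl\{b>0:\ \inf_C\sum_{v\in C}b^{-|v|}=0\Bigr\}.
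\]
It does not depend on the root, and it is at most the connective constant.

\begin{theorem}
Let $\Delta>1$. The hard core model has a unique Gibbs measure on every tree of branching factor at most $\Delta$ if and only if $\lambda<\lambda_*(\Delta)$.
\end{theorem}

\begin{proof}
Necessity follows from item 3 of Theorem~\ref{thm:main}. For sufficiency, suppose $\gamma<1$, and choose $b>\Delta$ with $\alpha:=\gamma(b/\Delta)^{1/q}<1$. For each $\epsilon\in(0,1)$ there is a cutset $C$ with $\sum_{v\in C}b^{-|v|}\le\epsilon$. It avoids the root and satisfies $|C_\ell|\le\epsilon b^\ell$.

Removing all proper descendants of $C$ leaves a finite tree. By~\eqref{eq:cut}, the states of the removed vertices change the root ratio by at most $c_0\epsilon^{1/q}/(1-\alpha)$. Letting $\epsilon\to0$ shows that all Gibbs measures have the same marginal at the root. The argument applies to every choice of root. It also applies after conditioning on finitely many spins, since this only prunes the tree. Hence all Gibbs measures agree on every finite set of vertices.
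\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:shares}}\label{app:shares}

Let $w(t)=P(t)^s$, so that $w'>0$ on $(0,1]$. We keep the notation $p,x,D,A,b,\kappa$ of Lemma~\ref{lem:concave}, and define
\[
h:=D\log w'=\frac{tw''}{w'},\qquad H:=-Dh.
\]

\begin{lemma}\label{lem:H}
The function $H(t)/t^3$ is positive and non-increasing on $(0,1]$.
\end{lemma}

\begin{proof}
We write $H/t^3$ as a sum of products of positive non-increasing functions. Put
\[
\bar b=1-b,\qquad\bar\kappa=1-\kappa,\qquad E=x+A-1=\frac xp-1,\qquad\eta=bE+\bar b\bar\kappa.
\]
From~\eqref{eq:kappa} and $b/\bar b=p/t$ we obtain
\[
DA=-bAE,\qquad Db=-b\bar b\bar\kappa,\qquad D\kappa=-\kappa\eta,\qquad DE=b(x-AE).
\]
Since $w'=s\kappa w/t$, we have $h=s\kappa-1-\eta$. Therefore
\[
H=s\kappa\eta+D\eta=s\kappa\eta-b\bar b\bar\kappa E+b^2(x-AE)+b\bar b\bar\kappa^2+\bar b\kappa\eta.
\]
Replacing one copy of $\kappa\eta$ by $b^2AE+b\bar b\bar\kappa A$ gives
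\[
H=(s-1+\bar b)\kappa\eta+b^2x+b\bar b\bar\kappa^2+b\bar b\bar\kappa(A-E).
\]
Now $A-E=1-p-pE$ and $\bar bp=bt$. Hence
\begin{equation}\label{eq:H}
\frac H{t^3}=\frac{s-1+\bar b}{t}\cdot\kappa\cdot\frac\eta{t^2}
\;+\;b\cdot\frac{\bar b}t\cdot\frac{\bar\kappa}t\cdot\frac{\bar\kappa+1-p}t
\;+\;b^2\cdot\frac x{t^3}\cdot\Bigl(1-t\bar\kappa\,\frac Ex\Bigr).
\end{equation}

We check each factor. As a function of $x$, $A=\frac x2\coth\frac x2-\frac x2$ is convex, because $(z\coth z)''=2(z\coth z-1)/\sinh^2z>0$. It has value $1$ and slope $-1/2$ at $x=0$. So $(1-A)/x$ is decreasing with values in $(0,1/2)$, and $E/x=1-(1-A)/x$ is increasing with values in $(1/2,1)$.

We already know that $x$ and $p$ increase with $t$, while $A$, $b$ and $\kappa$ decrease. The following positive functions of $t$ are also non-increasing:
\begin{itemize}
\item $x/t$, because $D\log x=b<1$;
\item $\bar b/t$, which equals $1/(p+t)$;
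\item $\bar\kappa/t$, which equals $\frac{1-A}x\cdot\frac xt+A\cdot\frac{\bar b}t$;
\item $E/t^2$, because $D\log E\le bx/E<2$;
\item $\eta/t^2$, which equals $b\cdot\frac E{t^2}+\frac{\bar b}t\cdot\frac{\bar\kappa}t$.
\end{itemize}
Finally, $t\bar\kappa E/x$ is increasing, and is less than $1$ for $t\le1$. Thus every factor in~\eqref{eq:H} is positive and non-increasing.
\end{proof}

\begin{lemma}\label{lem:second}
If $0<a<c\le1$ and $w'(a)=w'(c)$, then $w''(a)+w''(c)>0$.
\end{lemma}

\begin{proof}
Let $L=\log(c/a)$. The hypothesis says that $\int_0^Lh(ae^\tau)\,\mathrm d\tau=0$. Integration by parts then gives
\[
Lh(a)=\int_0^L(L-\tau)H(ae^\tau)\,\mathrm d\tau,\qquad Lh(c)=-\int_0^L\tau H(ae^\tau)\,\mathrm d\tau.
\]
Put $U(\tau)=e^L(L-\tau)-\tau$ and $g(\tau)=e^{-3\tau}H(ae^\tau)$. Then
\[
w''(a)+w''(c)=\frac{w'(a)}c\bigl(e^Lh(a)+h(c)\bigr)=\frac{w'(a)}{cL}\int_0^LU(\tau)e^{3\tau}g(\tau)\,\mathrm d\tau.
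\]
The function $U$ changes sign once, from positive to negative, at some $\tau_0\in(0,L)$. By Lemma~\ref{lem:H}, $g$ is positive and non-increasing. So the last integral is at least $g(\tau_0)\int_0^LU(\tau)e^{3\tau}\,\mathrm d\tau$. Direct integration gives
\begin{align*}
\int_0^LU(\tau)e^{3\tau}\,\mathrm d\tau
&=\frac{2e^{2L}}9\bigl(\sinh2L+\sinh L-3L\cosh L\bigr)\\
&=\frac{2e^{2L}}9\sum_{j\text{ odd}}(2^j+1-3j)\frac{L^j}{j!}.
\end{align*}
The coefficients vanish for $j=1,3$ and are positive for $j\ge5$. The integral is therefore positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shares}]
The continuous function $\sum_iw(t_i)$ attains its maximum on the simplex $\{t_i\ge0,\ \sum_it_i\le1\}$. Since $w$ is strictly increasing, a maximizer has $\sum_it_i=1$.

Suppose it has two distinct positive coordinates $a<c$. Then $\epsilon\mapsto w(a+\epsilon)+w(c-\epsilon)$ has a local maximum at $0$. This forces $w'(a)=w'(c)$ and $w''(a)+w''(c)\le0$, contrary to Lemma~\ref{lem:second}. So for some $k\le m$, exactly $k$ coordinates equal $1/k$ and the others vanish. The maximum is then $kw(1/k)=kp_k^s\le\rho_s(m)$.
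\end{proof}

\section{Description of numerical results}\label{app:num}

For the honeycomb, triangular and cubic lattices, Table~\ref{tab:lattices} applies Theorem~\ref{thm:main} to the cited bounds on the connective constant. For $\Z^2$, note that our proof of~\eqref{eq:rate} counts only the vertices of the truncated SAW tree. We may therefore take $\Delta$ to be any upper bound on the growth rate of Weitz's tree after pruning. The computation in~\cite[Appendix A]{SSSY}, which is the source of the value $2.538$, shows that this rate is less than $2.43$.

Each entry can be checked with a calculator. Any $\bar p_k\in(0,1)$ with $\bar p_k\ge\lambda(1-\bar p_k)^{k+1}$ is an upper bound on $p_k$. Substituting the following upper bounds in~\eqref{eq:gamma} gives $\gamma<1$ at the listed activity, and hence at all smaller ones.

\begin{center}
\begin{tabular}{lcccccl}
\toprule
Lattice & $\Delta$ & $\lambda$ & $d$ & $\bar p_d$ & $\bar p_{d+1}$ & $\log\gamma$\\
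\midrule
Honeycomb & $1.847760$ & $5.070$ & $1$ & $0.64369$ & $0.52918$ & $<-5\cdot10^{-5}$\\
$\Z^2$ & $2.43$ & $2.566$ & $2$ & $0.44313$ & $0.37976$ & $<-10^{-4}$\\
Triangular & $4.251419$ & $0.963$ & $4$ & $0.24161$ & $0.21884$ & $<-10^{-4}$\\
$\Z^3$ & $4.7387$ & $0.823$ & $4$ & $0.22706$ & $0.20609$ & $<-3\cdot10^{-4}$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
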